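# Infinite random records from the functions $P[\theta TZ^n]$

Claude

*Autonomous unpublished manuscript*

PACS. 05.45.-a – Nonlinear dynamics and nonlinear dynamical systems.
PACS. 05.45.Vx – Communication using chaos.

**Abstract.** We consider the sequence $X_n=P[\theta TZ^n]$, with $P$ periodic, read by a detector that extracts $C$ nats from each value. We prove that for every $Z>e^C$ outside a set of Hausdorff dimension zero, the law of the complete infinite record is absolutely continuous with respect to that of independent readings. It tends to that law in total variation as the range of $\theta$ grows, and every late string of readings is nearly independent of its entire past and future. For $Z<e^C$ the two laws are mutually singular. In particular, for almost every $Z>2$, some probability density for $\theta$ makes the signs of $\cos(2\pi\theta Z^n)$ exactly independent fair bits. Transcendence of $Z$ is not sufficient.

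---

Chaotic circuits and lasers can carry concealed messages [1,2], and the concealment depends on how hard the carrier is to predict. Exactly solvable systems allow this question to be studied analytically. The oldest example is the solution $X_n=\sin^2[\theta\pi2^n]$ of the logistic map [3]. Umeno and co-workers produced such values with Mach–Zehnder interferometers whose path differences form a geometric progression (see the account in ref. [4]).

Trujillo, Suárez and González [4] proposed a noninteger ratio for this progression. They studied

$$X_n=P[\theta TZ^n],\tag{1}$$

where $P$ has period $T$. For noninteger rational $Z$ they showed that a finite string does not in general fix its neighbours. For transcendental $Z$ they found that all nontrivial correlations of $\cos(\theta\pi Z^n)$ vanish. This was later formulated as independence, in the sense of Kac, of any finite set of values [5,6].

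In those results the number of values is fixed first, and the seed $\theta$ then ranges over the whole real line. An observer is in the opposite position: the range of seeds is fixed, and the record is as long as desired. In this Letter we prove independence for the *infinite* record, and we find the exact resolution at which it is lost.

Some limit on the resolution is necessary. For irrational $Z$, two consecutive exact values of $\sin^2[\theta\pi Z^n]$ determine $\pm\theta$, except for countably many seeds. Let us therefore introduce a detector. The value $X_n$ depends only on the phase $x=\theta Z^n \bmod 1$. Given $x$, the detector returns a reading $Y_n$ with law $w(y|x)R(dy)$, using fresh noise, if any, at each step. Here $R$ is the law of a reading when $x$ is uniform, so that $\int w\,dR=\int_0^1w\,dx=1$. The information in one reading is

$$C=\iint w\ln w\;dx\,dR .\tag{2}$$

Our only assumption is that

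$$a(k):=\int\Big|\int_0^1w(y|x)e^{-2\pi ikx}dx\Big|^2R(dy)=O(k^{-2}).\tag{3}$$

It holds for any *quantizer*, meaning a noiseless detector with finitely many outputs, each given by a finite union of arcs. In that case $C$ is the entropy of one reading. An example is the *comparator* $Y_n=\operatorname{sgn}\cos(2\pi\theta Z^n)$, which tests whether $\sin^2[\theta\pi Z^n]<1/2$ and has $C=\ln2$. Condition (3) also holds when Gaussian noise is added to a Lipschitz $P$, because then $\iint|\partial_xw|^2<\infty$.

Let $\theta$ be uniform on an interval $J$ of length $|J|\ge1$, and let $R^\infty$ be the law of independent readings. With respect to $R^\infty$, the readings $Y_0,\dots,Y_n$ have density

$$f_n(y)=\frac1{|J|}\int_J\prod_{j=0}^nw(y_j|\theta Z^j)\,d\theta,\qquad f_{-1}=1.\tag{4}$$

We will prove three statements.

**(A)** *For each detector there is a set $\mathcal E$ of Hausdorff dimension zero with the following property. If $Z>e^C$ and $Z\notin\mathcal E$, the infinite record has a density $f_\infty$ with respect to $R^\infty$. Moreover, there are $K,\delta>0$, depending only on $Z$ and the detector, such that for all $J$ and all $s\ge0$*

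$$\|f_\infty-f_{s-1}\|_1\le K\exp\!\big[-(s+\ln|J|)^\delta\big].\tag{5}$$

**(B)** *If $1<Z<e^C$, the law of the infinite record is singular with respect to $R^\infty$ for every $J$.*

**(C)** *For the comparator there is a residual set of transcendental $Z>2$ for which this law is singular for every $J$.*

With $s=0$, eq. (5) says that no test, even one using infinitely many readings, distinguishes the record appreciably from an independent one when $J$ is long. With $J$ fixed, it says that $Y_s,\dots,Y_{s+m}$ are independent of one another and of all earlier and later readings, up to an error $K\exp(-s^\delta)$ that does not depend on $m$.

We begin the proof of (A) with some notation. The letters $K$ and $c$ denote positive constants that may change from line to line. We have $a(0)=1$, $\max_{k\ne0}a(k)<1$ and $\bar a:=\sum_ka(k)=\iint w^2<\infty$. Let $\Phi_H$ be the Fejér kernel, with coefficients $(1-|k|/H)_+$, and let $w_H=w*\Phi_H$. This is again a detector. By (3) and Parseval's identity,

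$$\|w(\cdot|\cdot+h)-w\|_1\le K|h|^{1/2},\qquad\|w_H-w\|_1\le KH^{-1/2}.\tag{6}$$

All norms refer to uniform measure in each phase and to $R$ in each reading. In particular $\|\cdot\|_1\le\|\cdot\|_2$.

Put $z=1/Z$. The height of a polynomial is the largest modulus of its coefficients. Outside a set of dimension zero, $Z$ is transcendental and nonzero integer polynomials $F$ satisfy

$$|F(z)|\ge e^{-K(H,Z)\,n}\quad(\text{degree}\le n,\ \text{height}\le H,\ n\ge1),\tag{7}$$

$$|F(z)|\ge e^{-N^4}\quad(\text{degree}\le2N,\ \text{height}\le e^{2N},\ N\text{ large}).\tag{8}$$

Indeed, a failure of (8) puts $z$ within $e^{-N^3/2}$ of one of $e^{KN^2}$ roots. Property (7) is the usual exponential separation [7]. Near a compact part of $(0,1)$, Jensen's formula bounds the number of roots of $F$ by some $q$ independent of $n$. Hence $|F(z)|<e^{-Mn}$ puts $z$ within $K(Ze^{-M})^{n/q}$ of one of $q(2H+1)^{n+1}$ points, and we let $M\to\infty$. From now on we assume (7) and (8).

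Let us first treat the phases as free variables $\omega_0,\omega_1,\dots$, numbered backwards in time, and define

$$\Psi_n(\omega,y)=\big[w(y_0|\omega_0)-1\big]\prod_{j=1}^nw(y_j|\omega_j).\tag{9}$$

For every $\omega$ we have $\int|\Psi_n|\,dR^{n+1}\le2$. We label the Fourier mode $\exp(2\pi i\sum F_j\omega_j)$ by the integer polynomial $F(u)=\sum F_ju^j$, and write $F^{[l]}=F^{(l)}/l!$. Only modes with $F_0\ne0$ occur in $\Psi_n$.

Fix a large integer $N$. Let $\chi$ equal $1$ on $[-1/N,1/N]$, vanish outside $[-1,1]$, and be linear in between. It is a difference of two triangular functions, so it is the Fourier transform of a function $\phi$ with

$$\int\phi=1,\qquad\int|\phi|\le\frac{N+1}{N-1},\qquad\int|t|^{1/2}|\phi(t)|\,dt\le K.\tag{10}$$

Let $B_{l,m}$ multiply the mode $F$ by $\chi(Z^mF^{[l]}(z))$. Equivalently, $B_{l,m}$ averages the translations $\omega_j\to\omega_j+tZ^m\binom jlz^{j-l}$ with weight $\phi(t)\,dt$. Its norm on $L^1$ is therefore at most $(N+1)/(N-1)$. The central estimate is that, for $Z>e^C$ outside a set of dimension zero, there is a $\delta>0$ with

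$$\varepsilon_N(Z):=\|B_{0,N}\Psi_{2N}\|_1\le\exp(-N^\delta)\quad\text{for all large }N.\tag{11}$$

Suppose that (11) fails on a set of positive dimension. This set is Borel, since $\varepsilon_N$ is continuous. By Frostman's lemma [8], its intersection with some $[Z_0,Z_1]\subset(e^C,\infty)$ carries a probability measure $\nu$ that gives mass at most $K\ell^{\alpha}$ to intervals of length $\ell$, for some $0<\alpha\le1$. We will obtain a contradiction by proving (11) for $\nu$-almost every $Z$.

The modes that survive $B_{0,N}$ are polynomials with an approximate root at $z$. We sort them by the multiplicity of that root. Let $\kappa$ be a large integer, chosen below, and set

$$I=\lceil N^{1/(\kappa+4)}\rceil,\quad g=I^2,\quad m_1=N,\quad m_{i+1}=m_i\max\Big(\frac12,1-\frac\kappa i\Big),\quad n_i=\lceil m_i\rceil+g.\tag{12}$$

For $i\le I$ we have $m_i\ge cNI^{-\kappa}$. Thus, as $N\to\infty$,

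$$I\ln N=o(g),\qquad g=o(m_i/i)\quad\text{uniformly in }i\le I.\tag{13}$$

Put $A_{i,m}=B_{0,m}\cdots B_{i-1,m}$ and $e_i=\|A_{i,m_i}\Psi_{n_i}\|_1$.

Old readings can be discarded. If $i\le I$ and $m+g\le n\le n'\le2N$, then

$$\|A_{i,m}\Psi_{n'}\|_1\le\|A_{i,m}\Psi_n\|_1+Ke^{-cg}.\tag{14}$$

To see this, note that $A_{i,m}$ moves $\omega_j$ by at most $(2NZ)^IZ^{m-j}\sum_{l<i}|t_l|$, where the $t_l$ are the averaging variables. By (6), (10) and (13), omitting these translations for $j>n$ costs $Ke^{-cg}$. The factors with $j>n$ then come out of the average and integrate to one.

Since $Z^{m_i-m_{i+1}}\ge N$, we have $B_{l,m_i}B_{l,m_{i+1}}=B_{l,m_i}$. Consequently

$$A_{i,m_i}=M_i+A_{i,m_i}A_{i+1,m_{i+1}},\qquad M_i:=A_{i,m_i}(1-B_{i,m_{i+1}}).$$

Write $\tau_i=\|M_i\Psi_{n_i}\|_1$. By (14), $e_i\le\tau_i+(1+3/N)^I(e_{i+1}+Ke^{-cg})$. As $I^2\le N$, iteration gives

$$\varepsilon_N\le K\Big(\sum_{i<I}\tau_i+e_I+Ie^{-cg}\Big).\tag{15}$$

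The operators $M_i$ are uniformly bounded on $L^1$. The multiplier of $M_i$ lies in $[0,1]$ and vanishes unless

$$|F^{[l]}(z)|\le z^{m_i}\ \ (l<i),\qquad|F^{[i]}(z)|\ge z^{m_{i+1}}/N.\tag{16}$$

A fixed $F$ of degree at most $2N$ rarely satisfies these conditions:

$$\nu\{Z:\text{(16) holds}\}\le KN^3Z_0^{-\alpha(m_i-m_{i+1})}.\tag{17}$$

Indeed, cut the range of $z$ into $N$ equal pieces. On each piece the two thresholds in (16) are constant up to bounded factors. The set where $|F^{[i]}|$ exceeds a constant has $O(N)$ components, and on each of them $F^{[i-1]}$ is monotone with derivative $iF^{[i]}$. So (16) confines $z$ to $O(N^2)$ intervals of length $KNZ_0^{-(m_i-m_{i+1})}$, which gives (17).

Next we show that a root of high multiplicity requires large coefficients. There are $c_0,p_0>0$, depending only on $Z_0$, such that the following holds for large $N$ and $p_0\le p\le I$. If an integer polynomial $F$ has degree at most $2N$ and height at most $2e^{c_0p}$, then

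$$\max_{l<p}|F^{[l]}(z)|\le2z^{m-g}\quad\Longrightarrow\quad F_j=0\ \text{ for all }j\le m-2g.\tag{18}$$

Otherwise $F=u^jE$ with $|E(0)|\ge1$ and $j\le m-2g$. The Leibniz rule and (13) give $|E^{[l]}(z)|\le z^ge^{KI\ln N}<4^{-p}$ for $l<p$. Fix $\varrho\in(1/Z_0,1)$, put $\zeta=z/\varrho$, and expand

$$E\Big(\varrho\,\frac{u+\zeta}{1+\zeta u}\Big)=\sum_{l\ge0}d_lu^l,\qquad|u|\le1.$$

Cauchy's inequality gives $|d_l|\le2e^{c_0p}/(1-\varrho)$ for all $l$. For $l<p$ we may replace $E$ by its Taylor polynomial of degree $p-1$ at $z$, and the same inequality gives $|d_l|\le2^p4^{-p}$. Setting $u=-\zeta$, we obtain

$$1\le p2^{-p}+\frac{2(e^{c_0}\zeta)^p}{(1-\varrho)(1-\zeta)}.$$

This is false for large $p$ if $e^{c_0}<\varrho Z_0$, which proves (18).

We can now bound the terms in (15), starting with $e_I$. Take $H=\lfloor e^{c_0I}\rfloor$. By (6), replacing $w$ by $w_H$ changes $e_I$, or any $\tau_i$, by at most $KNH^{-1/2}\le e^{-cI}$. After this replacement every mode has height at most $H$ and $F_0\ne0$. By (18), $A_{I,m_I}$ annihilates all of them. Hence $e_I\le e^{-cI}$.

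Consider next the high multiplicities $2\kappa<i<I$, where we take $\kappa\ge p_0$. Write $m=m_i$ and $p=\lfloor i/2\rfloor$, and call $a(F)=\prod_ja(F_j)$ the weight of $F$. Parseval's identity gives

$$\tau_i\le e^{-cI}+\Sigma_i(Z)^{1/2},\tag{19}$$

where $\Sigma_i(Z)$ is the total weight of the polynomials of degree at most $n_i$ and height at most $H$ that satisfy (16).

Cover the range of $z$ by a grid of spacing at most $\Delta=Z_1^{-2m/i}$, with at most $3/\Delta$ points, including both endpoints. Suppose that $F$ satisfies (16) at $z$, and let $z'\ge z$ be the next grid point. Taylor's formula gives, for $l<p$,

$$|F^{[l]}(z')|\le e^{KI\ln N}\big(z^m+\Delta^{i-l}\big)\le(z')^{m-g}.$$

For fixed $z'$, a polynomial with this property is determined by its coefficients with $j>m-2g$, together with the positions and values of its other coefficients exceeding $e^{c_0p}$ in modulus. This follows by applying (18) to the difference of two candidates. Since $a\le1$, the total weight of these polynomials is at most

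$$\Big(1+\sum_{|k|>e^{c_0p}}a(k)\Big)^{m}\,\bar a^{\,3g+2}.$$

Now sum over the grid and use (3) and (13). The polynomials counted in $\Sigma_i(Z)$ for *some* $Z\in[Z_0,Z_1]$ have total weight at most $e^{K_1m/i}$ for large $N$, where $K_1$ does not depend on $\kappa$.

We choose $\kappa$ so that also $\alpha\kappa\ln Z_0\ge K_1+1$. Since $m_i-m_{i+1}=\kappa m/i$, eq. (17) yields

$$\int\Sigma_i\,d\nu\le KN^3e^{-m/i}\le e^{-g}.\tag{20}$$

By Markov's inequality and the Borel–Cantelli lemma, for $\nu$-almost every $Z$ and all large $N$, every $\tau_i$ with $2\kappa<i<I$ is at most $2e^{-cI}$.

There remain the finitely many multiplicities $i\le2\kappa$, for which $m=m_i=2^{1-i}N$ and $m_{i+1}=m/2$. This is where the condition $Z>e^C$ enters. We use the following theorem of Shmerkin (ref. [9], Theorem 6.2). Let $0<\lambda<1$, and let $\mu$ be the law of $\sum_{k\ge0}\xi_k\lambda^k$, where the $\xi_k$ are independent with a common finitely supported law whose largest atom is $p_*$. Suppose that distinct digit strings of length $r$ give sums at least $e^{-Kr}$ apart. Then $\mu$ gives mass $O(\ell^{\sigma})$ to intervals of length $\ell$, for every $\sigma<\min(1,\ln p_*/\ln\lambda)$.

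Fix $C<C'<\ln Z_0$ and $\gamma>1$ with $\gamma\max_{k\ne0}a(k)<1$. For a large block length $W$, split

$$G=\prod_{j=1}^Ww(y_j|\omega_j)=G'+G'',\qquad G'=G\,\mathbf 1\{G\le e^{C'W}\}.$$

Under the probability density $G$, the variable $\ln G$ is a sum of independent terms with mean $C$ and a finite exponential moment. Hence $\beta:=\|G''\|_1\le e^{-cW}$.

For a mode $D$ of the block, let $b(D)=\int|\widehat{G'}(D)|^2dR^W$. Then $b(0)\le1$ and $\sum_Db(D)\le e^{C'W}$. Since $|\widehat{G''}(D)|\le\int G''d\omega\le1$, we also have $b(D)^{1/2}\le a(D)^{1/2}+\beta^{1/2}$. Define $b^+(0)=1$ and $b^+(D)=\gamma b(D)$ for $D\neq0$. For large $W$,

$$\beta<W^{-2},\qquad b^+\le1,\qquad\sum_Db^+(D)<Z_0^W.\tag{21}$$

It follows that, for each $Z\in[Z_0,Z_1]$ satisfying (7),

$$\sup_{t\in\mathbb R}\sum_{D_1,\dots,D_r}\prod_{k=1}^rb^+(D_k)\;\mathbf 1\Big\{\Big|\sum_{k=1}^rD_k(z)z^{(k-1)W}-t\Big|\le z^{rW}\Big\}\le e^{o(r)}.\tag{22}$$

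To prove this, first restrict the $D_k$ to a finite set $\mathcal D\ni0$, of total $b^+$-weight $\Gamma<Z^W$. Shmerkin's theorem applies with $\lambda=z^W$, digits $D(z)$ and probabilities $b^+(D)/\Gamma$. Here $p_*=1/\Gamma$, so the event in (22) has probability at most $\Gamma^{-r}e^{o(r)}$, as required. In the unrestricted sum, fix the blocks outside $\mathcal D$ and absorb them into $t$. Since $b^+(0)=1$, summing over these blocks costs at most $(1+\sum_{D\notin\mathcal D}b^+(D))^r$. Enlarging $\mathcal D$ gives (22).

Now group the factors of $\Psi_{n_i}$ into $r=\lfloor n_i/W\rfloor$ consecutive blocks, starting at $j=1$. At most $W$ factors are left over, including the one with $j=0$. Expand $\Psi_{n_i}=\sum_S\Psi_S$, where $S$ is the set of blocks in which $G''$ is chosen.

We have $\|\Psi_S\|_1\le2\beta^{|S|}(1-\beta)^{r-|S|}$. By (21), the terms with $|S|>r/W^2$ contribute at most $Ke^{-cr}$ to $\tau_i$. The number of other sets $S$ is at most $e^{\eta r}$, where $\eta\to0$ as $W\to\infty$. For each of them, Parseval's identity bounds $\|M_i\Psi_S\|_1^2$ by the sum of the weights $\int|\widehat{\Psi_S}(F)|^2dR^{n_i+1}$ over the modes satisfying (16). These weights factor over the blocks. The blocks in $S$ and the leftover factors have total weight at most $\bar a^{\,W+r/W}$. We may enlarge $\eta$, still with $\eta\to0$, so that this is at most $Ke^{\eta r}$.

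Call a mode sparse if at most $\alpha r/8$ of its blocks outside $S$ are nonzero. For large $W$ and $N$, all sparse modes together have weight at most

$$Ke^{\eta r}2^rZ_0^{\alpha rW/8}\le e^{-2\eta r}Z_0^{\alpha m/4}.$$

By (17), the weight of those satisfying (16) has $\nu$-mean at most $KN^3e^{-2\eta r}Z_0^{-\alpha m/4}$. Taking square roots and summing over $S$ leaves an exponentially small mean. By Borel–Cantelli, the sparse contribution to $\tau_i$ is exponentially small for $\nu$-almost every $Z$.

For the other modes, replacing $b$ by $b^+$ multiplies the weight by at least $\gamma^{\alpha r/8}$. The window $|F(z)|\le z^m$ is covered by $KZ^{g}=e^{o(r)}$ windows of the size used in (22). So the nonsparse modes satisfying (16) have weight at most $e^{\eta r+o(r)}\gamma^{-\alpha r/8}$. We fix $W$ so large that $3\eta<(\alpha/8)\ln\gamma$. Their contribution to $\tau_i$, summed over $S$, is then exponentially small as well.

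Equation (15) now gives $\varepsilon_N\le KIe^{-cI}$ for $\nu$-almost every $Z$ and all large $N$. This contradicts the choice of $\nu$ and proves (11).

Let us return to the actual orbit. Fix $Z$ satisfying (8) and (11). The variable $u=\theta Z^n$ is uniform on an interval of length $L=|J|Z^n$, and we denote its average by $\langle\cdot\rangle$. With $v=(1,z,z^2,\dots)$ and the readings numbered backwards,

$$f_n-f_{n-1}=\langle\Psi_n(uv,y)\rangle.$$

Each phase $uz^j \bmod 1$ with $j\le n$ has density at most $2$, so (6) applies to it. Put $N=\lfloor(\ln L)^{1/5}\rfloor$, $d=\min(n,2N)$ and $H=\lfloor e^N\rfloor$. We may assume that $N$ is large, since $\|f_n-f_{n-1}\|_1\le2$ always.

We make three changes to this average. First, we replace $w$ by $w_H$ for $j\le d$, at a cost $KNH^{-1/2}$ in $L^1$. Second, we replace $u$ by $u+tZ^N$ and average with weight $\phi(t)$. By (10), this costs $K(Z^N/L)^{1/2}$. Third, we undo this translation in the factors with $j>2N$, at a cost $KZ^{-N/2}$. Integrating out the readings of those factors, we find

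$$\|f_n-f_{n-1}\|_1\le\int\langle|Q(uv,y)|\rangle\,dR^{d+1}+Ke^{-cN},\qquad Q=(B_{0,N}\Psi_d)*\Phi_H^{\otimes(d+1)}.\tag{23}$$

Neither convolution with $\Phi_H$ nor integrating out readings increases the $L^1$ norm. Therefore $\|Q\|_1\le\varepsilon_N$.

It remains to compare the average along the line $uv$ with the average over the torus. Let $V_\pm=(N\Phi_{NH}\pm\Phi_H)/(N-1)$. The Fourier coefficients of $V_-$ equal $1$ for $|k|\le H$, and $|V_-|\le V_+$. Hence

$$|Q|\le Q^+:=|Q|*V_+^{\otimes(d+1)}.$$

For each $y$, $Q^+$ is a nonnegative trigonometric polynomial whose modes have height at most $e^{2N}$. Its mean is at most $K\int|Q|\,d\omega$, and none of its Fourier coefficients exceeds its mean in modulus. It has at most $e^{KN^2}$ nonconstant modes, and by (8) each has an average of modulus at most $e^{N^4}/L$ along the line. Since $L\ge e^{N^5}$, we get $\langle Q^+\rangle\le K\int|Q|\,d\omega$. Thus

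$$\|f_n-f_{n-1}\|_1\le K\varepsilon_N+Ke^{-cN}.\tag{24}$$

By (11) these bounds are summable in $n$. So $f_n$ converges in $L^1(R^\infty)$, and its limit is the density of the infinite record. Summing over $n\ge s$ and decreasing $\delta$ gives (5). This proves (A).

Now we prove (B). Take $\ln Z<C'<C$. The phases $\theta Z^j$ have uniformly bounded densities and are equidistributed for almost every $\theta$ [10]. Approximating by continuous functions, we see that the average of any integrable function of the first $N$ phases converges in mean to its integral. Given $\theta$, the readings are independent, and $\iint w\ln^2w<\infty$. Hence

$$\frac1N\sum_{j<N}\ln w(Y_j|\theta Z^j)\to C\quad\text{in probability}.\tag{25}$$

Round $\theta$ down to a point $\theta'$ of a randomly translated grid of spacing $Z^{-N}/N$. The rounding error is independent of $\theta$. By (6), the first $N$ readings from $\theta$ and $\theta'$ can be coupled so that they differ with probability $O(N^{-1/2})$. The law of $\theta'$ tends to that of $\theta$ in total variation, so (25) holds for $\theta'$ too.

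Thus, for a suitable position of the grid, the record lies with probability $1-o(1)$ in the set where $\prod_{j<N}w(y_j|\theta'Z^j)\ge e^{C'N}$ for one of $O(NZ^N)$ grid points $\theta'$. By Markov's inequality, this set has $R^\infty$-measure $O(NZ^Ne^{-C'N})$, which tends to zero. This proves (B).

For (C), let $h(x)=\operatorname{sgn}\cos2\pi x$ and $Z=p/q>1$, with $p,q$ odd and coprime. Then $Y_nY_{n+1}=h(qx_n)h(px_n)$, where $x_n=\theta Z^n/q$ is equidistributed for almost every $\theta$. The Fourier series of $h$ gives

$$\frac1N\sum_{n<N}Y_nY_{n+1}\to\int_0^1h(qx)h(px)\,dx=\pm\frac1{pq}\ne0.\tag{26}$$

So the law of the record is singular for this dense set of ratios. For $J=[-k,k]$, the distance $\|f_n-1\|_1$ is continuous in $Z$, and singularity means that its supremum over $n$ equals $2$. The singular ratios therefore form a dense $G_\delta$ set. Intersecting over $k$ and removing the algebraic numbers proves (C). In particular, the exceptional set in (A) cannot in general be taken countable.

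Statement (A) has two further consequences. First, every almost sure property of independent readings holds almost surely for the record of almost every seed. For the comparator this transfers all the strong laws of coin tossing at once, such as the law of the iterated logarithm and the law of longest runs.

Second, for a quantizer the independence can be made *exact*. Let $\mu$ be the mixture, with weights $2^{-k}$, of the uniform laws on $[0,k]$, $k\ge1$. Under $\mu$ the record $Y(\theta)$ has a density $f$ with respect to $R^\infty$, and (5) with $s=0$ shows that $f>0$ almost everywhere. The seed law

$$\mu(d\theta)/f(Y(\theta))\tag{27}$$

is absolutely continuous, and under it the infinite record has precisely the law $R^\infty$. Thus, for $Z>2$ outside a set of dimension zero, almost every infinite sequence of coin tosses is the sign sequence of $\cos(2\pi\theta Z^n)$ for some real $\theta$.

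Probabilistic properties of lacunary sequences have usually been established one statistic at a time. Examples are the law of the iterated logarithm for the discrepancy of $\theta Z^n$ [11], and the cumulants of trigonometric sums whose integer frequencies have a transcendental limiting ratio [12]. Those results cover more ratios than (A). However, like refs. [4–6], they do not compare the laws of whole records, and (C) shows that independence at every finite order does not imply such a comparison.

Hen and Merhav [13] compared the Lyapunov exponent with the channel capacity to bound the noise threshold for estimating a chaotic orbit. For independently drawn codewords, it is known that a rate above the mutual information makes the channel output nearly independent [14,15]. The truncation of $G$ comes from that theory. Here the same threshold is reached at infinite length by the single formula (1).

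Several of our tools come from the study of Bernoulli convolutions. Estimate (17) is a transversality bound of the kind used by Solomyak [16], and (18) is a form of the known bounds on multiple roots of power series [17]. The separation into sparse and nonsparse modes adapts Shmerkin's idea [18] of combining a dimension theorem with an Erdős–Kahane count. The recursion (15) is what allows the unbounded frequencies of a sharp detector to be included.

Consider finally the device proposed in ref. [4], with path differences $\Delta L(n+1)=Z\Delta L(n)$. The seed is proportional to the inverse wavelength, and the normalized intensities are $\sin^2[\theta\pi Z^n]$. If each intensity is sorted into $M$ equally likely levels, the threshold is exactly $Z=M$. If instead it is measured with Gaussian noise of variance $\sigma^2$, then $C\le\frac12\ln(1+1/(8\sigma^2))$, because the intensity has variance $1/8$ for a uniform phase. In that case (5) holds for almost every $Z$ with $Z^2>1+1/(8\sigma^2)$. In both cases the error bound does not grow with the number of interferometers. Our argument assumes an exact ratio and gives no numerical values for $K$ and $\delta$. It does not decide whether a particular number, such as $\pi$, is exceptional.

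In conclusion, $Z=e^C$ is the sharp threshold for the infinite record of function (1) to behave as an independent sequence. Below it, the two can always be told apart with certainty. Above it, except for a set of ratios of dimension zero, they become indistinguishable as the range of seeds grows, and late strings become independent of their entire past and future.
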